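# The homotopy sequence of a Serre fibration of topological groupoids: an orbit–stabiliser proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelenc proved that a Serre fibration in the Morita category of topological groupoids has a natural long exact sequence of homotopy groups. We give a short, self-contained proof for arbitrary topological groupoids. It consists of a description of bundles for the fibre, one lifting construction, and an orbit–stabiliser computation. It uses no homotopy fibre, auxiliary groups or classifying space.

## 1. Introduction

We prove the main theorem of [J], Theorem 3.7 there. The definitions are recalled in §2.

**Theorem.** *Let $(P,p_0)$ be a pointed Morita map $(\mathscr H,b_0)\to(\mathscr G,a_0)$ of topological groupoids, and suppose that $P$ is a Serre fibration. Let $\mathscr F=\mathscr H\ltimes\epsilon^{-1}(a_0)$ be its fibre, pointed at $p_0$, and let $i:\mathscr F\to\mathscr H$ be the projection. There is a natural exact sequence*

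$$
\cdots\to\pi_{n+1}\mathscr H\xrightarrow{P_*}\pi_{n+1}\mathscr G\xrightarrow{\ \partial\ }\pi_n\mathscr F\xrightarrow{i_*}\pi_n\mathscr H\xrightarrow{P_*}\pi_n\mathscr G\to\cdots\to\pi_0\mathscr G ,
$$

*in which all maps between groups are homomorphisms.*

**Previous results.** The classical proof for spaces [H, Theorem 4.41] cannot simply be quoted, because principal groupoid bundles need not glue along closed sets. I know of three treatments.

* Jelenc [J, §3] constructs two auxiliary families of groups, $\Sigma_n(P)$ and $\Upsilon_n(P)$, from triples consisting of two bundles and an isomorphism. He proves $\Upsilon_n(P)\cong\pi_n\mathscr H$ and establishes an exact sequence for the auxiliary groups by deforming cubes. He then constructs mutually inverse maps between $\Sigma_n(P)$ and $\pi_n\mathscr F$. Independence of choices requires a further lifting argument, which is left to the reader.
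* Noohi [N, §5] had earlier obtained the fibre sequence for topological stacks over compactly generated spaces. His (weak) Serre fibrations are defined by lifting homotopies of all finite CW complexes. The main technical input of his theory is classifying spaces of stacks, combined with Dold's results [D]. I compare with [N] only in hypotheses and tools, not line by line.
* Coyne and Noohi [CN] show that, after a Reedy replacement, a Serre fibration of stacks induces a Kan fibration of singular simplicial sets. This route requires groupoids whose source maps are locally Serre fibrations.

**What is new.** The contribution is the proof. We label each homotopy in $\mathscr H$ between loops of $\mathscr F$ by the element of $\pi_{n+1}\mathscr G$ to which it projects. Labels multiply under concatenation. A single line, formula (3) below, then shows both that $\partial$ is well defined and that the sequence is exact at $\pi_{n+1}\mathscr G$.

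This removes both auxiliary families of [J], their exact sequence, and both comparison isomorphisms. The fibration hypothesis enters only in Lemma 2. The only gluing of bundles is the concatenation already needed to define $\pi_n$. We assume no result of [J], [N] or [CN], and we do not use the exact sequence for spaces.

**Credit.** The orbit–stabiliser view of the low-degree end of a homotopy sequence is classical; see Brown [B]. The construction in Lemma 1 is that of [J, Lemma 3.6], proved here as a two-way correspondence over any base. Concatenation with a pause appears in [J, §2] and [N, §2]. The homeomorphism of pairs in Lemma 2 is the one used in the classical proof.

## 2. Definitions

This section fixes notation for the notions in the statement, following [M] and [J]. Put $I=[0,1]$.

### Bundles and framings

A *$\mathscr G$-bundle* over a space $T$ is a map $\pi:B\to T$ with local sections, together with a fibre-preserving right $\mathscr G$-action along a map $\epsilon:B\to\mathscr G_0$, such that

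$$B\times_{\mathscr G_0}\mathscr G_1\to B\times_TB,\qquad (b,g)\mapsto(b,bg)$$

is a homeomorphism. Bundles can be pulled back, and can be glued over open covers. *Sections and isomorphisms* of given bundles also glue over finite closed covers, since they are continuous maps.

Bundles themselves do not. For example, let $\mathscr G$ be the equivalence relation on $[-1,0]\sqcup[0,1]$ identifying the two zeros. Restricting $t:\mathscr G_1\to\mathscr G_0$ to the two intervals gives bundles that are isomorphic over $0$. A glued bundle could have no section $\sigma$ near $0$, since $\epsilon\sigma$ would jump between components.

A *framing* of $B$ over $S\subset T$ is a section $\sigma:S\to B$ with $\epsilon\sigma\equiv a_0$. Equivalently, it is an isomorphism $S\times t^{-1}(a_0)\cong B|_S$, given by $(x,g)\mapsto\sigma(x)g$. So two bundles framed over $S$ have a unique framing-preserving isomorphism over $S$.

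### Morita maps and Serre fibrations

A *Morita map* $\mathscr H\to\mathscr G$ is represented by a $\mathscr G$-bundle $\pi:P\to\mathscr H_0$ with a left $\mathscr H$-action along $\pi$ that preserves $\epsilon$ and commutes with $\mathscr G$. Its base point $p_0$ satisfies $\pi(p_0)=b_0$ and $\epsilon(p_0)=a_0$.

It sends an $\mathscr H$-bundle $A$ to the $\mathscr G$-bundle

$$PA:=A\otimes P=(A\times_{\mathscr H_0}P)/\big((ah,p)\sim(a,hp)\big),$$

and it sends a framing $\sigma$ to $\sigma\otimes p_0$. A local section $\sigma:U\to A$ gives an isomorphism

$$U\times_{\mathscr H_0}P\cong PA|_U,\qquad (x,p)\mapsto\sigma(x)\otimes p. \tag{1}$$

Hence $A\mapsto PA$ commutes with pullback and gluing.

Let $B$ be a $\mathscr G$-bundle over $T$. A *lift* of $B$ over $K\subset T$ is an $\mathscr H$-bundle $A$ over $K$ with an isomorphism $PA\cong B|_K$. We call $P$ a *Serre fibration* if, for every $m\ge0$ and every $B$ over $I^m\times I$, each lift over $I^m\times0$ extends to a lift over $I^m\times I$ [J, Definition 3.2]. Throughout, extensions are understood up to isomorphism.

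### Homotopy groups

An *$n$-loop* in $\mathscr G$ is a $\mathscr G$-bundle over $I^n$ framed over $\partial I^n$, where $\partial I^0=\emptyset$. The *trivial loop* is $I^n\times t^{-1}(a_0)$; in every pointed groupoid we denote it by $O$.

A *homotopy* $E:X\to Y$ of $n$-loops is a bundle over $I^n\times I$, framed over $\partial I^n\times I$, with specified framing-preserving identifications of its two ends with $X$ and $Y$. Identifying an end with $O$ amounts to extending the framing over that end. Thus

$$\text{a homotopy }O\to O\text{ of }n\text{-loops is the same thing as an }(n+1)\text{-loop.} \tag{2}$$

To concatenate $E:X\to Y$ and $E':Y\to Z$, pull them back to $I^n\times[0,\frac23)$ and $I^n\times(\frac13,1]$ along $u\mapsto\min(3u,1)$ and $u\mapsto\max(3u-2,0)$, respectively. Then glue over the open overlap, where both are the pullback of $Y$. Homotopies can also be reversed, so homotopy is an equivalence relation. The set of classes of $n$-loops is $\pi_n\mathscr G$.

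For $n\geq1$, the same construction concatenates loops, and homotopies of loops, in any coordinate of $I^n$, along the framed faces. This makes $\pi_n\mathscr G$ a group, with unit $1=[O]$ and inverse given by reversal. Indeed, as for spaces, each group law compares two reparametrisations of a single loop, and we pull back along the linear homotopy between them.

Concatenations in different coordinates satisfy the interchange law, since both sides are glued from the same four pieces. So they all define the same product, by the Eckmann–Hilton argument. Pointed Morita maps commute with concatenation, and therefore induce homomorphisms.

These are the groups of [J], where framings are also required to extend locally to sections. To see this, choose a map $c:I\to I$ equal to $0$ near $0$ and to $1$ near $1$. Then $c\times\dots\times c$ is linearly homotopic to the identity of $(I^n,\partial I^n)$, and it sends a neighbourhood of $\partial I^n$ into $\partial I^n$. Pulling back along it gives loops and homotopies that satisfy the extra requirement, and pullback along maps of pairs preserves that requirement. So the homotopy classes are the same. The pause in our product is only a reparametrisation.

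## 3. Two lemmas

The fibre $\mathscr F$ has objects $\mathscr F_0=\epsilon^{-1}(a_0)\subset P$ and arrows $(h,p):p\to hp$. The functor $i$ sends $(h,p)$ to $h$.

**Lemma 1.** *An $\mathscr F$-bundle $X$ over $T$ is the same thing as a pair $(A,\tau)$, where $A$ is an $\mathscr H$-bundle over $T$ and $\tau$ is a framing of $PA$ over all of $T$. This correspondence respects isomorphisms and pullbacks, and $iX=A$. A framing of $X$ over $S$ is a framing $\sigma$ of $A$ over $S$ with $\sigma\otimes p_0=\tau|_S$.*

*Proof.* The arrows of $\mathscr F$ with target $p$ are the pairs $(h,h^{-1}p)$ with $t(h)=\pi(p)$. So a right $\mathscr F$-action on a space $A$ along $f:A\to\mathscr F_0$ is a right $\mathscr H$-action along $\pi f$ such that $f(ah)=h^{-1}f(a)$. Since $A\times_{\mathscr F_0}\mathscr F_1\cong A\times_{\mathscr H_0}\mathscr H_1$, one action is principal exactly when the other is. The induced bundle $iX=(X\times_{\mathscr H_0}\mathscr H_1)/\mathscr F$ is identified with $A$ by $[a,h]\mapsto ah$.

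Now fix the $\mathscr H$-bundle $A$. If $a\in A$ lies over $x$, each point of $PA$ over $x$ is $a\otimes p$ for a unique $p$. Hence the formula

$$\tau(x)=a\otimes f(a)$$

matches the equivariant maps $f$ with the framings $\tau$. It respects continuity: over the domain of a local section $\sigma$, each of $f$ and $\tau$ is continuous exactly when $f\sigma$ is, by $f(\sigma(x)h)=h^{-1}f(\sigma(x))$ and (1). The formula is compatible with isomorphisms and pullbacks. Finally, a section $\sigma$ over $S$ has $f\sigma\equiv p_0$ exactly when $\epsilon\sigma\equiv b_0$ and $\tau|_S=\sigma\otimes p_0$. ∎

In particular, every loop $X$ in $\mathscr F$ comes with an identification $PiX=O$. From now on $P$ is a Serre fibration.

**Lemma 2.** *Let $A$ be an $\mathscr H$-bundle over a cube $D=I^m$, let $\tau$ be a framing of $PA$ over $\partial D$, and let $B:O\to(PA,\tau)$ be a homotopy of $m$-loops in $\mathscr G$.*

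1. *The $\mathscr F$-bundle $(A|_{\partial D},\tau)$ extends to an $\mathscr F$-bundle $X$ over $D$.*
2. *If $A$ is a loop and $\tau$ is the induced framing, then there are a loop $X$ in $\mathscr F$ and a homotopy $E:iX\to A$ such that $PE\cong B$ as homotopies $O\to PA$.*

*Proof.* Let $K=(D\times1)\cup(\partial D\times I)$, and let $q:K\to D$ be the projection. The bundles $P(q^*A)$ and $B|_K$ are identified over $D\times1$ by hypothesis, and over $\partial D\times I$ by their framings. These isomorphisms agree on the overlap, so they make $q^*A$ a lift of $B$ over $K$.

The sets $K$ and $D\times0$ are complementary hemispheres of the boundary of the ball $D\times I$, and a homeomorphism of $D\times I$ interchanges them. Our lift therefore extends to a lift $E$ over $D\times I$.

Since $B$ starts at $O$, the bundle $PE\cong B$ is framed over $D\times0$. By construction this framing is $\tau$ over $\partial D\times0$. By Lemma 1 it makes $E|_{D\times0}$ an $\mathscr F$-bundle $X$ extending $(A|_{\partial D},\tau)$. This proves part 1.

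In part 2, the framing of $A$, pulled back along $q$, frames $E$ over $\partial D\times I$ and frames $X$ over $\partial D$. Then $E$ is the required homotopy. ∎

## 4. Proof of the theorem

Fix $n\ge0$. Let $X,Y$ be $n$-loops in $\mathscr F$, and let $E:iX\to iY$ be a homotopy in $\mathscr H$. Then $PE$ is a homotopy $O\to O$, that is, an $(n+1)$-loop in $\mathscr G$. For $g\in\pi_{n+1}\mathscr G$, write

$$X\xrightarrow{\,g\,}Y\quad\text{if there is a homotopy }E:iX\to iY\text{ with }[PE]=g .$$

This relation has four properties.

**(a)** *If $X\xrightarrow{g}Y\xrightarrow{g'}Z$, then $X\xrightarrow{gg'}Z$ and $Y\xrightarrow{g^{-1}}X$.* Concatenate and reverse homotopies.

**(b)** *$O\xrightarrow{g}O$ if and only if $g\in\operatorname{im}P_*$.* This is (2) for $\mathscr H$.

**(c)** *For every $g$ there is an $X$ with $X\xrightarrow{g}O$.* Apply Lemma 2(2) with $A=O$ and with $B$ representing $g$.

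**(d)** *$X\xrightarrow{1}Y$ if and only if $[X]=[Y]$ in $\pi_n\mathscr F$.* If $Z:X\to Y$ is a homotopy in $\mathscr F$, then the boundary framing of $PiZ$ extends over the whole cube by Lemma 1, so $[PiZ]=1$. Conversely, let $E:iX\to iY$ have $[PE]=1$, and let $\tau$ be the boundary framing of $PE$. The $\mathscr F$-bundle $(E|_{\partial I^{n+1}},\tau)$ is $X$ on the bottom, is $Y$ on the top, and is framed over $\partial I^n\times I$. By Lemma 2(1) it extends over $I^{n+1}$. The extension is a homotopy $X\to Y$.

**The map $\partial$, and exactness at $\pi_{n+1}\mathscr G$.** Suppose that $X\xrightarrow{g}O$ and $X'\xrightarrow{g'}O$. By (d), (a) and (b), in that order,

$$
[X]=[X']\iff X\xrightarrow{\,1\,}X'\iff O\xrightarrow{\,g^{-1}g'\,}O\iff g^{-1}g'\in\operatorname{im}P_* . \tag{3}
$$

Taking $g=g'$ and using (c), we see that

$$\partial g:=[X],\qquad\text{where }X\xrightarrow{\,g\,}O,$$

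is well defined. We have $\partial1=[O]$, and (3) says that the nonempty fibres of $\partial$ are the left cosets of $\operatorname{im}P_*$. In particular, $\ker\partial=\operatorname{im}P_*$.

**Exactness at $\pi_n\mathscr F$.** The class $i_*[X]$ is trivial exactly when there is a homotopy $iX\to O$, that is, when $X\xrightarrow{g}O$ for some $g$. Hence $\ker i_*=\operatorname{im}\partial$.

**Exactness at $\pi_n\mathscr H$.** We have $PiX=O$ for every $X$. Conversely, if $P_*[A]$ is trivial, then Lemma 2(2) gives a homotopy $iX\to A$.

**The map $\partial$ is a homomorphism for $n\ge1$.** Let $E$ and $E'$ witness $X\xrightarrow{g}O$ and $X'\xrightarrow{g'}O$. Concatenate them in the first coordinate of $I^n$. The result witnesses $XX'\xrightarrow{gg'}O$, where $XX'$ is the concatenation of $X$ and $X'$.

**Naturality.** Let $P':\mathscr H'\to\mathscr G'$ be another pointed Serre fibration. Let $(Q,q_0):\mathscr H\to\mathscr H'$ and $(R,r_0):\mathscr G\to\mathscr G'$ be pointed Morita maps, and let $\theta:P\otimes R\cong Q\otimes P'$ be a pointed isomorphism.

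The induced Morita map $\Phi:\mathscr F\to\mathscr F'$ is the space $\mathscr F_0\times_{\mathscr H_0}Q$, where $\epsilon(p,q)$ is the unique $p'$ with $\theta(p\otimes r_0)=q\otimes p'$. In the terms of Lemma 1, it acts by

$$\Phi(A,\tau)=\big(QA,\ \theta(\tau\otimes r_0)\big).$$

Thus $i'_*\Phi_*=Q_*i_*$, and $\theta$ gives $P'_*Q_*=R_*P_*$. If $E$ witnesses $X\xrightarrow{g}O$, then $QE$ witnesses $\Phi X\xrightarrow{R_*g}O$, because $\theta$ identifies the loops $R(PE)$ and $P'(QE)$. Hence $\partial'R_*=\Phi_*\partial$. This proves the theorem. ∎

## 5. Two by-products

Neither of the following is needed for the theorem.

### Jelenc's groups $\Sigma_n(P)$

In our notation, $\Sigma_n(P)$ consists of pairs $(A,B)$, up to simultaneous homotopy, where $A$ is an $n$-loop in $\mathscr H$ and $B:O\to PA$ is a homotopy. We have bypassed the auxiliary sequence for these groups [J, Theorem 3.1], and do not reprove it for maps that are not fibrations. For a Serre fibration, we recover Jelenc's isomorphism

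$$\pi_n\mathscr F\cong\Sigma_n(P),\qquad X\mapsto(iX,\text{constant homotopy}).$$

This map respects concatenation. For surjectivity, given $(A,B)$, take $E:iX\to A$ from Lemma 2(2). Together with the pullback of $B$ along $(x,u,v)\mapsto(x,uv)$, it is a homotopy from the image of $X$ to $(A,B)$. For injectivity, a homotopy between the images of $X$ and $Y$ consists of a homotopy $E:iX\to iY$ and a homotopy $O\to PE$ of $(n+1)$-loops. So $[X]=[Y]$ by (d).

The case $A=O$ of the surjectivity argument shows that $\partial[B]$ corresponds to $[(O,B)]$. Our connecting map is therefore exactly that of [J].

### Weak fibrations

*The theorem remains true under the following weaker hypothesis. For every $\mathscr G$-bundle $B$ over $I^m\times I$ and every lift over $I^m\times0$, there is a map $\lambda:I\to I$ fixing $0$ and $1$ such that the lift extends to a lift of $(\mathrm{id}\times\lambda)^*B$.*

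Conjugate $\mathrm{id}\times\lambda$ by the homeomorphism in the proof of Lemma 2. This gives a self-map $\rho$ of $D\times I$ that fixes $K$ pointwise and maps $D\times0$ into itself. So Lemma 2 holds with $B$ replaced in its conclusion by $\rho^*B$, which is again a homotopy $O\to PA$. The choice of this homotopy matters in §4 only in (c). There $[\rho^*B]=[B]$, because the linear homotopy from $\rho$ to the identity preserves the boundary of the cube. This proves the claim.

Noohi's weak covering homotopy property [N, §3], even for cubes alone, implies this hypothesis. It provides a lift $E$ of $B$ and a fibrewise homotopy from the given lift to $E|_{I^m\times0}$. Their concatenation lifts $(\mathrm{id}\times\lambda)^*B$ for $\lambda(u)=\max(3u-2,0)$. So the same proof covers Morita maps that are weak Serre fibrations.

## References

[B] R. Brown, *Fibrations of groupoids*, J. Algebra 15 (1970), 103–132.

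[CN] T. Coyne and B. Noohi, *Singular chains on topological stacks, I*, arXiv:1502.04995.

[D] A. Dold, *Partitions of unity in the theory of fibrations*, Ann. of Math. 78 (1963), 223–255.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[J] B. Jelenc, *Serre fibrations in the Morita category of topological groupoids*, arXiv:1108.5284. Numbering follows the arXiv version.

[M] J. Mrčun, *Stability and invariants of Hilsum–Skandalis maps*, PhD thesis, 1996, arXiv:math/0506484.

[N] B. Noohi, *Fibrations of topological stacks*, Adv. Math. 252 (2014), 612–640; arXiv:1010.1748.
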